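# A short proof of the Motovilov–Shkalikov theorem on unconditional bases of invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motovilov and Shkalikov proved that a $p$-subordinate perturbation of a self-adjoint operator has an unconditional basis of invariant subspaces, provided the unperturbed spectrum has a sequence of wide gaps, each containing boundedly many eigenvalues. We give a short, self-contained proof of the full theorem. We integrate the difference of the two resolvents along one whole vertical line in each gap and prove a square-sum estimate for the resulting operators. This one estimate gives both completeness and unconditionality.

## 1. The theorem

Let $T$ be a self-adjoint operator in a complex Hilbert space $H$, with spectral measure $E$, and let $0\le p<1$. Let $B$ be a linear operator on $\mathcal D(T)$, not necessarily closable, such that
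$$
\|Bu\|\le b\|Tu\|^p\|u\|^{1-p}+M\|u\|,\qquad u\in\mathcal D(T). \tag{1}
$$
If $p=0$, we require $M=0$ and read $|t|^0$ as $1$. Let $b'$ be the infimum of the numbers $b$ for which (1) holds with some such $M$. Put $A=T+B$ on $\mathcal D(T)$. For an operator $S$ we write $R_S(\lambda)=(S-\lambda)^{-1}$.

Let $\Delta_k=[\alpha_{2k-1},\alpha_{2k}]$, $k\in\mathbb Z$, be disjoint segments, numbered from left to right and tending to $\pm\infty$ as $k\to\pm\infty$. Let $r_k$ be the midpoint of the gap $\Lambda_k=(\alpha_{2k},\alpha_{2k+1})$, and put $w_k=|r_k|^p$. Assume that there are $b_1>b'$ and an integer $m\ge0$ such that, for all large $|k|$,
$$
\alpha_{2k+1}-\alpha_{2k}\ge 2b_1w_k,\qquad \operatorname{rank}E(\Lambda_k)\le m. \tag{2}
$$
Nothing is assumed about the spectrum of $T$ inside the segments.

**Theorem** (Motovilov–Shkalikov [1, Theorems 1 and 2]). *Let $h>b'$ and $0<\delta<b_1-b'$. The following hold for all sufficiently large $N$.*

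**(a)** *Outside a bounded set, every $\lambda\in\sigma(A)$ satisfies $\operatorname{dist}(\lambda,\sigma(T))<h|\operatorname{Re}\lambda|^p$. In particular, it lies in the double parabola $\mathcal P_h=\{|\operatorname{Im}\lambda|<h|\operatorname{Re}\lambda|^p\}$.*

**(b)** *For $|k|\ge N$, the spectrum of $A$ in the strip $\Omega_k=\{|\operatorname{Re}\lambda-r_k|\le\delta w_k\}$ consists of eigenvalues of total algebraic multiplicity at most $C_0m$. The constant $C_0$ depends only on $b'$, $b_1$ and $\delta$.*

**(c)** *There are real numbers $r_k'\in\Omega_k$, $|k|\ge N$, such that the lines $\operatorname{Re}\lambda=r_k'$ miss $\sigma(A)$ and cut it into bounded parts whose Riesz projections $Q_j$ have the following property. The subspaces $Q_jH$ form an unconditional basis of $H$: we have $Q_iQ_j=0$ for $i\ne j$, and $\sum_jQ_jx$ converges unconditionally to $x$ for every $x\in H$. If $m=0$, one may take $r_k'=r_k$.*

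The case of a semibounded $T$ with a one-sided sequence of segments is included: add segments on the half-line that is free of spectrum. By (a), the extra projections are zero. In [1] the projections are written as integrals over particular contours; Section 6 checks that they are the projections in (c).

## 2. Earlier work and what is new

For $T$ with discrete spectrum, results of this type are due to Markus and Matsaev [3, Theorem 6.12], with extensions by Wyss [4] and Shkalikov [5]. Motovilov and Shkalikov allowed non-discrete spectrum, first for $p=m=0$ in [2] and then in general in [1]. I know of no other proof of the general theorem.

The proof in [1] has two stages. It shows that $\sum_j|(Q_jx,x)|<\infty$ by estimating integrals over a parabola and over vertical segments. It then proves completeness separately and applies a basis criterion. The recent work of Mityagin and Siegl [6], under different hypotheses, also uses these two stages.

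**The new ingredient** is the estimate
$$
\sum_j\big(\|D_jx\|^2+\|D_j^*x\|^2\big)\le C\|x\|^2,
\qquad
D_j=\frac1{2\pi}\int_{\mathbb R}(R_T-R_A)(s_j+i\tau)\,d\tau, \tag{$*$}
$$
where $\operatorname{Re}\lambda=s_j$ are the cutting lines in increasing order. If $P_j$ are the corresponding spectral projections of $T$, then
$$
Q_j=P_j+D_j-D_{j-1}. \tag{$**$}
$$
The partial sums therefore telescope, and $(*)$ gives completeness and unconditionality together. It also gives a quantitative equiconvergence estimate that is not in [1]:
$$
\sum_{n\ge1}\Big\|\sum_{-n<j\le n}(Q_j-P_j)x\Big\|^2=\sum_{n\ge1}\|(D_n-D_{-n})x\|^2\le 2C\|x\|^2 .
$$

The table compares the two proofs. The numbering is that of the arXiv version of [1].

| Task | In [1] | Here |
|---|---|---|
| Locating the spectrum | Quoted Proposition 2, and Step 2 | Inequality (3) |
| Unconditionality | Quoted criterion (Proposition 1); Hölder estimates on the parabola and on segments (Steps 3, 4) | $(*)$ and Cauchy–Schwarz |
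| Completeness | Expanding contours, density, Banach–Steinhaus (Step 6) | Telescoping in $(**)$ |
| Eigenvalues in the gaps | Artificial gap (Step 5); quoted determinant bound and Cartan-type minimum modulus estimate (Propositions 3, 4) | Artificial gap; a matrix determinant, Jensen and Montel |
| Non-semibounded $T$ | Step 7 | No separate case |

Several ideas are borrowed. The artificial gap is Matsaev's device; it is combined with determinants in [1], which also uses the spacing of the numbers $r_k^{1-p}$. Integrating a resolvent difference along a single vertical line is standard in the theory of dichotomous operators; see [7]. Obtaining a basis from Bessel inequalities for a system and its dual goes back to Bari; see [8, Chapter VI].

The proof uses only textbook tools: the spectral theorem, Riesz projections, basic properties of traces and determinants, Jensen's inequality for zeros, and Montel's theorem.

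## 3. A linear form of subordination, and proof of (a)

Throughout, $\lambda=\xi+i\tau$ with $\xi,\tau$ real. Take any $b>b'$, with its constant $M$. For $\lambda\ne0$ and $u\in\mathcal D(T)$, both $\|Tu\|$ and $|\lambda|\|u\|$ are at most $|\lambda|\|u\|+\|(T-\lambda)u\|$. Also $|\tau|\|u\|\le\|(T-\lambda)u\|$. Hence
$$
\|Tu\|^p\|u\|^{1-p}\le|\lambda|^{p-1}\big(|\lambda|\|u\|+\|(T-\lambda)u\|\big)
\le|\lambda|^{p-1}\big(|\xi|\|u\|+2\|(T-\lambda)u\|\big),
$$
and so
$$
\|Bu\|\le(b|\xi|^p+M)\|u\|+2b|\lambda|^{p-1}\|(T-\lambda)u\|. \tag{3}
$$
Fix $\rho\ge1$ with $2b\rho^{p-1}\le\frac12$. Substituting $T=A-B$ in (3) and absorbing $\frac12\|Bu\|$ gives
$$
\|Bu\|\le2(b|\xi|^p+M)\|u\|+4b|\lambda|^{p-1}\|(A-\lambda)u\|,\qquad|\lambda|\ge\rho. \tag{4}
$$

If $\|BR_T(\lambda)\|<1$, then $R_A=R_T(I+BR_T)^{-1}$ exists at $\lambda$. So, by (3), every $\lambda\in\sigma(A)$ with $|\lambda|\ge\rho$ satisfies
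$$
|\tau|\le\operatorname{dist}(\lambda,\sigma(T))\le\frac{b|\xi|^p+M}{1-2b|\lambda|^{p-1}} .
$$
If $\lambda\to\infty$ in $\sigma(A)$, this forces $|\xi|\to\infty$, and the right side is then $(b+o(1))|\xi|^p$. Choosing $b<h$ proves (a). $\square$

Inequality (3) also shows that $\|BR_T(\lambda)\|\to0$ as $|\tau|\to\infty$, uniformly in any fixed vertical strip. Thus $A$ is closed, its spectrum in such a strip is bounded, and $\|R_A(\lambda)\|=O(1/|\tau|)$ there as $|\tau|\to\infty$.

## 4. From vertical lines to a basis

This section uses (1) but not the gap condition (2).

**Proposition.** *Let $(s_j)_{j\in\mathbb Z}$ be real numbers with $|s_j|\ge\rho$, and put $v_j=|s_j|^p$. Suppose that the lines $\operatorname{Re}\lambda=s_j$ miss $\sigma(T)\cup\sigma(A)$ and that, for some $c,C>0$,*
$$
s_{j+1}-s_j\ge c\max(v_j,v_{j+1}), \tag{5}
$$
$$
\|R_T(s_j+i\tau)\|+\|R_A(s_j+i\tau)\|\le\frac C{v_j+|\tau|} \tag{6}
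$$
*for all $j$ and all real $\tau$. Let $Q_j$ be the Riesz projection of $A$ for the strip $s_{j-1}<\operatorname{Re}\lambda<s_j$, and let $P_j=E((s_{j-1},s_j))$. Then $(*)$ and $(**)$ hold, and the subspaces $Q_jH$ form an unconditional basis of $H$.*

**Proof.** Constants implied by $\lesssim$ do not depend on $j$, $\tau$, $t$ or the vectors involved.

*Step 1: one line.* Let $\lambda=s_j+i\tau$ and
$$
G=R_T-R_A=R_ABR_T=R_TBR_A .
$$
Then $\|Gx\|\le\|R_A\|\,\|BR_Tx\|$. Since $R_T$ is normal, also $\|G^*x\|\le\|BR_A\|\,\|R_Tx\|$. By (3) and (4),
$$
\|BR_Tx\|\lesssim v_j\|R_Tx\|+|\lambda|^{p-1}\|x\|,\qquad
\|BR_A\|\lesssim v_j\|R_A\|+|\lambda|^{p-1}.
$$
Together with (6), this gives
$$
\|Gx\|+\|G^*x\|\lesssim\frac{v_j\|R_Tx\|+|\lambda|^{p-1}\|x\|}{v_j+|\tau|}. \tag{7}
$$

Put $\varphi_j(t)=\big(v_j/|t-s_j|\big)^{3/4}$. For real $t$ we have $|t-\lambda|\ge|t-s_j|^{3/4}|\tau|^{1/4}$. Apply this first for $t\in\sigma(T)$, using the spectral theorem, and then for $t=0$, using $v_j\ge1$:
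$$
v_j\|R_Tx\|\le\Big(\frac{v_j}{|\tau|}\Big)^{1/4}\|\varphi_j(T)x\|,
\qquad
|\lambda|^{p-1}\le\Big(\frac{v_j}{|\tau|}\Big)^{(1-p)/4}\varphi_j(0).
$$
For $0<\theta<1$, the integral $\int_{\mathbb R}(v/|\tau|)^\theta(v+|\tau|)^{-1}d\tau$ is finite and independent of $v>0$. Hence, by (7), the integral defining $D_j$ converges in operator norm, and
$$
\|D_jx\|+\|D_j^*x\|\lesssim\|\varphi_j(T)x\|+\varphi_j(0)\|x\|. \tag{8}
$$

*Step 2: summing over the lines.* By (8) and the spectral theorem, $(*)$ follows once we bound $\sum_j\varphi_j(t)^2$ uniformly for $t\in\sigma(T)\cup\{0\}$.

Let $\psi(t)=\operatorname{sgn}(t)|t|^{1-p}$. By (5), the points $\psi(s_j)$ are uniformly separated:
$$
\psi(s_{j+1})-\psi(s_j)=(1-p)\int_{s_j}^{s_{j+1}}|t|^{-p}\,dt\ge(1-p)c .
$$
Moreover, for all real $t$ and $s\ne0$,
$$
|\psi(t)-\psi(s)|\le2|t-s|/|s|^p .
$$
Indeed, by symmetry and scaling we may take $s=1$. If $t\ge0$, then $\psi(t)$ lies between $t$ and $1$. If $t<0$, then $1+|t|^{1-p}\le2(1+|t|)$.

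For $t\in\sigma(T)\cup\{0\}$ we also have $1\lesssim|t-s_j|/v_j$. For $t\in\sigma(T)$ this follows from (6) at $\tau=0$, and for $t=0$ from $|s_j|\ge1$. Therefore
$$
\sum_j\varphi_j(t)^2\lesssim\sum_j\big(1+|\psi(t)-\psi(s_j)|\big)^{-3/2}\lesssim1,
$$
where the last step uses the separation. This proves $(*)$.

*Step 3: the basis.* For large $Y$, the integral of $G$ around the rectangle $s_{j-1}\le\xi\le s_j$, $|\tau|\le Y$ equals $2\pi i(Q_j-P_j)$. For fixed $j$, the horizontal sides contribute $O(1/Y)$. Letting $Y\to\infty$ gives $(**)$.

The $P_j$ are mutually orthogonal projections with sum $I$. So $(*)$ and $(**)$ give
$$
\sum_j\big(\|Q_jx\|^2+\|Q_j^*x\|^2\big)\lesssim\|x\|^2 .
$$
For any finite set $J$ and any unit vector $y$, the identity $Q_j^2=Q_j$ and Cauchy–Schwarz now give
$$
\Big|\Big(\sum_{j\in J}Q_jx,\,y\Big)\Big|=\Big|\sum_{j\in J}(Q_jx,Q_j^*y)\Big|\lesssim\Big(\sum_{j\in J}\|Q_jx\|^2\Big)^{1/2},
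$$
uniformly in $J$. By the Cauchy criterion, $\sum_jQ_jx$ converges unconditionally. Its sum is $x$, because $D_{\pm n}x\to0$ by $(*)$, and hence
$$
\sum_{-n<j\le n}Q_jx=\sum_{-n<j\le n}P_jx+D_nx-D_{-n}x\longrightarrow x .
$$
Finally, $Q_iQ_j=0$ for $i\ne j$, since these are Riesz projections of disjoint spectral sets. $\square$

## 5. Finding the lines: proof of (b) and (c)

Choose $\gamma$ and $b$, depending only on $b'$, $b_1$ and $\delta$, with $\gamma>\delta$ and $b'<b<b_1-\gamma$. Let $|k|$ be large, and abbreviate $r=r_k$, $w=w_k$. We work in the rescaled strip
$$
\lambda=r+wz,\qquad z\in\Sigma=\{|\operatorname{Re}z|<\gamma\}.
$$

**Emptying the gap.** Let $\Theta=(r-b_1w,\,r+b_1w)$ and $K=2b_1wE(\Theta)$. By (2), the range $V$ of $K$ has dimension at most $m$. The self-adjoint operator $T+K$ has no spectrum in $\Theta$, so
$$
\|R_{T+K}(\lambda)\|\le\frac1{\max\{(b_1-\gamma)w,\ |\tau|\}} .
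$$
In particular, $(T-\lambda)R_{T+K}=I-KR_{T+K}$ is bounded uniformly in $k$ and $z$. As $|k|\to\infty$, we have $\xi/r\to1$ uniformly on $\Sigma$, and $M/w\to0$. So (3) gives
$$
\|BR_{T+K}(\lambda)\|\le\frac b{b_1-\gamma}+o(1)
$$
uniformly on $\Sigma$. Since $b<b_1-\gamma$, the Neumann series shows that, for large $|k|$,
$$
\|R_{T+K}(\lambda)\|+\|R_{A+K}(\lambda)\|\le\frac{C_1}{w+|\tau|},\qquad z\in\Sigma, \tag{9}
$$
where $C_1$ depends only on $b$, $b_1$ and $\gamma$.

If $m=0$, then $K=0$ and (9) proves (b). In that case take $r_k'=r_k$ and go directly to the paragraph "Conclusion" below.

**A matrix determinant.** Put $L(z)=KR_{A+K}(\lambda)$ and $a=2b_1C_1$. Then $L$ maps $H$ into $V$, and
$$
A-\lambda=(I-L)(A+K-\lambda),\qquad\|L(z)\|\le\frac a{1+|\operatorname{Im}z|}.
$$
Let $F(z)$ be the restriction of $I-L(z)$ to $V$, and let $f=\det F$, with $f=1$ if $V=\{0\}$. The function $f$ is holomorphic in $\Sigma$. The eigenvalues of $F$ lie within $\|L\|$ of $1$, so
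$$
|f|\le(1+a)^m\ \text{ on }\Sigma,\qquad|f(z)|\ge2^{-m}\ \text{ if }|\operatorname{Im}z|\ge2a. \tag{10}
$$

If $f(z)=0$, then $I-L$ has a nonzero kernel, so $\lambda$ is an eigenvalue of $A$. Otherwise $(I-L)^{-1}=I+F^{-1}L$. Since $|f|$ is the product of the singular values of $F$, we have $\|F^{-1}\|\le(1+a)^{m-1}/|f|$. Hence $R_A=R_{A+K}(I-L)^{-1}$ exists, and
$$
\|R_A(\lambda)\|\le\frac{2C_1(1+a)^m}{|f(z)|\,(w+|\tau|)}. \tag{11}
$$

**Counting eigenvalues.** The order of a zero of $f$ equals the algebraic multiplicity of the corresponding eigenvalue. This is the Weinstein–Aronszajn formula [9, §IV.6]; we recall the argument. Since $dL/d\lambda=LR_{A+K}$, Jacobi's formula and cyclicity of the trace give
$$
\frac1f\frac{df}{d\lambda}=-\operatorname{tr}\big((I-L)^{-1}LR_{A+K}\big)=-\operatorname{tr}(R_A-R_{A+K}).
$$
The difference $R_A-R_{A+K}=R_AKR_{A+K}$ is continuous in trace norm away from the zeros, and $R_{A+K}$ is holomorphic in the whole strip. Integrating around a zero shows that its order is the trace, and thus the rank, of the Riesz projection.

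By (10), the zeros with $|\operatorname{Re}z|\le\delta$ lie in the compact rectangle
$$
X=\{|\operatorname{Re}z|\le\delta,\ |\operatorname{Im}z|\le2a\}\subset\Sigma .
$$
Map $\Sigma$ conformally onto the unit disc, sending $2ai$ to $0$. The image of $X$ lies in a disc $\{|\zeta|\le q\}$ with $q<1$. If $f$ has $n$ zeros in $X$, counted with multiplicity, then Jensen's inequality and (10) give
$$
2^{-m}\le|f(2ai)|\le(1+a)^mq^n .
$$
So $n\le C_0m$ with $C_0=\log(2+2a)/\log(1/q)$. This proves (b).

**Choosing a line.** Let $f_0$ be the determinant constructed in the same way with $T$ in place of $A$. By (9), it satisfies (10), and (11) holds with $R_T$ and $f_0$. The product $ff_0$ therefore belongs to the family $\mathcal G$ of all holomorphic functions $g$ on $\Sigma$ such that
$$
|g|\le(1+a)^{2m}\ \text{ on }\Sigma,\qquad|g(z)|\ge4^{-m}\ \text{ if }|\operatorname{Im}z|\ge2a .
$$
This family does not depend on $k$. By Montel's theorem it is compact for locally uniform convergence. The functional
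$$
\mu(g)=\max_{|t|\le\delta}\ \min_{|y|\le2a}|g(t+iy)|
$$
is continuous, since $|\mu(g_1)-\mu(g_2)|\le\max_X|g_1-g_2|$. It is positive on $\mathcal G$, since each $g\in\mathcal G$ has only finitely many zeros in $X$. Hence $\mu\ge\varepsilon$ on $\mathcal G$ for some $\varepsilon>0$.

Let $t_k$ attain the maximum in $\mu(ff_0)$, and put $r_k'=r_k+w_kt_k\in\Omega_k$. On the whole line $\operatorname{Re}z=t_k$ we have $|ff_0|\ge\min(\varepsilon,4^{-m})$. Both factors are at most $(1+a)^m$ in modulus, so both are bounded away from zero on this line, uniformly in $k$.

**Conclusion.** By (11), or by (9) if $m=0$,
$$
\|R_T(r_k'+i\tau)\|+\|R_A(r_k'+i\tau)\|\le\frac C{w_k+|\tau|}
$$
for all large $|k|$ and all real $\tau$, with $C$ independent of $k$. By (2),
$$
r_l'-r_k'\ge(b_1-\delta)(w_k+w_l)
$$
whenever $k<l$ and $|k|,|l|$ are large. Also $|r_k'|\to\infty$ and $|r_k'|^p/w_k\to1$. Thus, for large $N$, the increasing enumeration $(s_j)_{j\in\mathbb Z}$ of $\{r_k':|k|\ge N\}$ satisfies the hypotheses of the Proposition. This proves (c) and completes the proof of the Theorem. $\square$

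## 6. The contours used in [1]

A Riesz projection depends only on the part of the spectrum that its contour encloses. Also, merging finitely many of the $Q_j$ preserves the basis property. So it remains only to identify the enclosed spectra.

**Theorem 2 of [1]** uses the curvilinear trapezoids cut from $\mathcal P_h$ by consecutive lines $\operatorname{Re}\lambda=r_k'$. By (a) and (c), for large $|k|$ the boundary of such a trapezoid misses $\sigma(A)$, and its interior contains all the spectrum between the two lines. The remaining bounded part of the spectrum gives the projection called $Q_0$ in [1]. These are the projections in (c).

**Theorem 1 of [1]** is the case $m=0$. With $h=b'+\delta<b_1$, it uses the neighbourhoods
$$
\mathcal U_k=\big\{\lambda\in\mathcal P_h:\ \alpha_{2k-1}-h|\alpha_{2k-1}|^p<\operatorname{Re}\lambda<\alpha_{2k}+h|\alpha_{2k}|^p\big\}.
$$
The functions $t\mapsto t\pm h|t|^p$ are increasing for large $|t|$. Since $\alpha_{2k}\le r_k-b_1w_k$, for large $|k|$ we get
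$$
\alpha_{2k}+h|\alpha_{2k}|^p\le r_k-(b_1-h-o(1))w_k<r_k .
$$
In the same way, $\alpha_{2k-1}-h|\alpha_{2k-1}|^p>r_{k-1}$. So $\mathcal U_k$ lies strictly between the lines through $r_{k-1}$ and $r_k$, and these neighbourhoods are disjoint.

Now apply (a) with some $h'\in(b',h)$. For every sufficiently large $\lambda\in\sigma(A)$ there is $t\in\sigma(T)$ with
$$
|\lambda-t|<h'|\operatorname{Re}\lambda|^p<h|t|^p .
$$
Since $m=0$, this $t$ lies in some $\Delta_k$, and monotonicity gives $\lambda\in\mathcal U_k$. Thus, for large $|k|$, the set $\mathcal U_k$ contains all the spectrum between its two lines. The spectrum in the central strip lies in a rectangle $\mathcal U_0$. The projections are again those in (c), with $r_k'=r_k$.

**Two points about the wording of [1].** First, the arXiv version prints $\delta$ instead of $b'+\delta$ in the bounds on $\operatorname{Re}\lambda$ that define $\mathcal U_k$. The correction made above is necessary. Take $p=0$, $B=I$, $\Delta_k=[4k-1,4k]$ and $\sigma(T)=\bigcup_k\Delta_k$, so that $b'=1$ and $b_1=3/2$. Then $4k+1\in\sigma(A)$ is at distance $1>\delta$ from $\sigma(T)$.

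Second, the assertion about $\Omega_k$ must be read for large $|k|$, as in (b). For $p>0$, a real multiple of the identity has $b'=0$ and can move essential spectrum into any one prescribed strip.
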